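# A Complete Classification of Equilibria in Tirole's (1985) Model with a Dividend-Paying Asset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pham and Toda (2025) classify the equilibria of Tirole's overlapping generations model when saving increases with the interest rate, dividends are summable, and the economy without the asset grows at low capital and over-accumulates at every steady state. We drop the restrictions on dividends and steady states, and we allow an elasticity of intertemporal substitution as low as 1/2. This bound is sharp. We show that a bubbly equilibrium exists if and only if initial capital exceeds a threshold. At or below the threshold the equilibrium is unique. Above it there is either a unique bubbly equilibrium or a continuum of equilibria. For differentiable saving functions, outside one degenerate case, the convergence of a single series in the primitives decides which. For Cobb–Douglas technology and isoelastic utility, we determine exactly when Tirole's original classification holds at every level of initial capital.

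## 1 Introduction

Tirole (1985) placed a long-lived asset in the economy of Diamond (1965) and asked when its price can exceed the present value of its dividends. His Proposition 1 compares the population growth rate $G$, the dividend growth rate $G_d$, and the steady-state interest rate $R$ of the economy without the asset. It asserts a unique bubbleless equilibrium if $R>G$, a continuum of equilibria if $G_d<R<G$, and a unique bubbly equilibrium if $R<G_d<G$.

Pham and Toda (2026) showed that this is false as stated, because the asset can drive capital to zero. The best available replacement is Theorem 2 of Pham and Toda (2025), henceforth PT. It states that the equilibrium set takes one of three forms: a unique equilibrium with capital collapse, a unique asymptotically bubbly equilibrium, or a continuum whose top element is asymptotically bubbly. It has four hypotheses:

- (a) saving is increasing in the interest rate;
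- (b) per capita dividends are summable;
- (c) capital in the Diamond economy grows when it is near zero;
- (d) every Diamond steady state has an interest rate below $G$.

The theorem does not say which form occurs. Theorems 3–5 of PT give a sufficient condition for each.

This paper removes (b)–(d), weakens (a), and determines the regime. In place of (a), we require that the interest elasticity of asset demand exceed $-1/2$. This holds, for example, if utility is separable and the elasticities of intertemporal substitution and factor substitution are both at least $1/2$. The initial price then need not determine the equilibrium, and equilibrium paths may cross, so the ordering arguments of Tirole and PT do not apply. We prove instead that two equilibria cross only finitely often.

Theorem 1 gives a trichotomy for arbitrary dividends and steady states. There is a threshold $\kappa$ such that bubbles are possible exactly when $k_0>\kappa$, and the equilibrium is unique and bubbleless when $k_0\le\kappa$. Theorem 2 describes the long run. When a bubbly steady state exists, it also computes $\kappa$ by a backward recursion. Theorem 3 gives a necessary and sufficient condition for indeterminacy above the threshold. This condition depends neither on initial capital nor on the scale of dividends. Theorem 4 identifies the dividend streams that, after scaling down, can carry a bubble. The last two theorems assume differentiable saving and exclude one degenerate case, in which we show that they fail.

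§4 applies these results. With capital share $\alpha$, relative risk aversion $\gamma\le2$, geometric dividends, and over-accumulation, Tirole's classification holds for all $k_0$ if and only if $\alpha(1+\gamma)\le1$. Without (c) and (d), two regimes outside PT's list appear. For every $\gamma>2$ there is an economy with a nonconvergent equilibrium, so the bound $1/2$ cannot be improved.

Several other papers are closely related. Bosi et al. (2018) gave the first example of capital collapse. Hirano and Toda (2025) prove that bubbles are necessary when $R<G_d<G$, conditional in this model on capital not collapsing. Hirano and Toda (2023) obtain local determinacy under elasticity conditions. Bosi, Le Van, and Pham (2025) characterize the equilibrium set of an exchange economy, where there is no state variable, and also use series criteria.

Some of our tools are borrowed. Jullien (1988) used the monotonicity of the backward dynamics in the pure bubble model and showed that cycles can occur. The role of risk aversion 2 is familiar from cycles in exchange economies (Grandmont, 1985). Tracking the ratio of two equilibrium prices is an argument of Tirole and of Pham and Toda (2026). Truncating the horizon goes back to Balasko and Shell (1980) and Wilson (1981). Arguments adapted from PT are marked where they occur.

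## 2 Model

### 2.1 Tirole's model

Generation $t$ has $G^t$ members. Each works one unit when young and has utility $U(c^y,c^o)$. Output per worker, including undepreciated capital, is $f(k)$. The gross interest rate is $f'(k)$ and the wage is $\omega(k)=f(k)-kf'(k)$. An asset in unit supply pays $D_t\ge0$ and has price $P_t$. We write $d_t=D_t/G^t$ and $p_t=P_t/G^t$.

**Assumption 1.** The function $f:(0,\infty)\to(0,\infty)$ is twice continuously differentiable, with $f'>0>f''$, $f'(0)=\infty$, and $f'(\infty)<G$.

**Assumption 2.** For $w,R>0$, $U(w-s,Rs)$ has a unique maximizer $s(w,R)\in(0,w)$. The function $s$ is continuous and strictly increasing in $w$.

Continuity is automatic when $U$ is continuous and quasi-concave, as in PT. Define
$$\rho(k)=\frac{f'(k)}{G},\qquad \pi(k,x)=s(\omega(k),f'(x))-Gx,\qquad \psi(k,x)=\sqrt{\rho(x)}\,\pi(k,x).$$
Here $\pi(k,x)$ is the saving left for the asset when capital is $k$ today and $x$ tomorrow. It is strictly increasing in $k$.

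Given $k_0>0$, an *equilibrium* is a sequence $e=\{(k_t,p_t)\}_{t\ge0}$ with $k_t>0$ and $p_t\ge0$ that satisfies market clearing and no arbitrage:
$$p_t=\pi(k_t,k_{t+1}),\qquad p_{t+1}+d_{t+1}=\rho(k_{t+1})p_t. \tag{2.1}$$
Let $E(k_0)$ be the set of equilibria, with the topology of date-by-date convergence.

**Assumption 3.** For each $k>0$ there is $m(k)>0$ such that $\pi(k,m(k))=0$, $\pi(k,x)<0$ for $x>m(k)$, and $\psi(k,\cdot)$ is strictly decreasing on $(0,m(k)]$.

In words, asset demand multiplied by $\sqrt R$ increases with $R$ wherever it is positive. The next assumption is needed only for Theorems 3 and 4.

**Assumption 4.** The function $s$ is continuously differentiable, and $\pi_x(k,m(k))\ne0$ for all $k$.

**Lemma 2.1.** *Suppose Assumption 1 holds.*

*(i) If Assumption 2 holds and $s$ is nondecreasing in $R$, then Assumption 3 holds. If $s$ is also continuously differentiable, Assumption 4 holds.*

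*(ii) Let $U=u(c^y)+v(c^o)$, where $u,v$ are twice continuously differentiable, $u',v'>0>u'',v''$, and $u'(0)=v'(0)=\infty$. Let $\sigma=-f'\omega/(kff'')$ be the elasticity of factor substitution. If $-cv''(c)/v'(c)\le\gamma$ and $\sigma\ge1-1/\gamma$ everywhere for some $\gamma\in[1,2]$, then Assumptions 2–4 hold.*

Part (i) is the setting of PT. Conditions like $\sigma\ge1-1/\gamma$ are familiar from the study of uniqueness in the Diamond model (de la Croix and Michel, 2002, Chapter 1).

The map $m$ is the law of motion of the Diamond economy. Its set of steady states is $\mathcal K^*=\{k>0:m(k)=k\}$. Define the golden rule capital $k_g$ by $\rho(k_g)=1$, and let $p_g=\pi(k_g,k_g)$. Then $p_g$ has the sign of $m(k_g)-k_g$.

### 2.2 Equilibrium system

Assumption 3 implies
$$k\le k',\quad x\ge x',\quad \pi(k,x)\ge0\quad\Longrightarrow\quad \psi(k,x)\le\psi(k',x'), \tag{2.2}$$
with strict inequality unless $(k,x)=(k',x')$.

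The function $\rho(x)\pi(k,x)$ falls strictly from $\infty$ to $0$ as $x$ runs over $(0,m(k)]$. Hence for $y\ge0$ the equation $\rho(x)\pi(k,x)=y$ has a unique solution $x=h(k,y)$. The function $h$ is continuous, strictly increasing in $k$, and strictly decreasing in $y$, and $h(k,0)=m(k)$. Under Assumption 4, the implicit function theorem shows that $h$ is continuously differentiable near each $(k,0)$.

Let $y_t=p_t+d_t$ be the cum-dividend price. Then (2.1) is equivalent to
$$k_{t+1}=h(k_t,y_{t+1}),\qquad p_t=y_{t+1}/\rho(k_{t+1}), \tag{2.3}$$
and it implies
$$\psi(k_t,k_{t+1})=\sqrt{p_ty_{t+1}}. \tag{2.4}$$
Since $k_{t+1}\le m(k_t)$,
$$m(x)\le x\ \text{ and }\ k_t\le x\quad\Longrightarrow\quad k_j\le x\ \text{ for all } j\ge t. \tag{2.5}$$
Take $\bar k\ge k_0$ with $f(\bar k)\le G\bar k$. Because $Gk_{t+1}+p_t<f(k_t)$, we have $k_t\le\bar k$ and $p_t\le f(\bar k)$ for all $t$.

Let $q_t=1/(\rho(k_1)\cdots\rho(k_t))$. The fundamental value is $v_t=\sum_{j>t}q_jd_j/q_t$ and the bubble is $b_t=p_t-v_t$. Iterating (2.1) gives $b_t=\lim_nq_np_n/q_t\ge0$ and $b_{t+1}=\rho(k_{t+1})b_t$. An equilibrium is *bubbly* if $b_0>0$, *bubbleless* if $b_0=0$, and *asymptotically bubbly* if $\liminf b_t>0$.

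When prices are positive, $q_np_n=p_0\prod_{t=1}^n(1+d_t/p_t)^{-1}$. This yields the criterion of Montrucchio (2004):
$$e\text{ is bubbly}\iff p_t>0\text{ for all }t\ \text{ and }\ \sum_td_t/p_t<\infty. \tag{2.6}$$
Prices are bounded, so a bubbly equilibrium has $\sum d_t<\infty$ and $\limsup k_t\ge k_g$.

An *$n$-path* is a sequence $\{(k_t,p_t)\}_{t=0}^n$ that satisfies (2.3) for $t<n$. We call $p_n\ge0$ its *terminal price*. Assumptions 1–3 are in force from now on.

**Lemma 2.2 (Backward monotonicity).** *Let two paths satisfy (2.3) at date $t$, with $k_{t+1}\le k'_{t+1}$ and $p_{t+1}\le p'_{t+1}$. Then $k_t\le k_t'$ and $p_t\le p_t'$, and $k_t<k_t'$ unless the paths coincide at $t+1$. Consequently, at any date $t\ge1$, two paths from the same $k_0$ either have coincided so far or satisfy*
$$(k_t-k_t')(p_t-p_t')<0. \tag{2.7}$$

**Lemma 2.3 (Truncation).**

*(i) For each $k_0>0$ and $c\ge0$ there is a unique $n$-path with terminal price $c$. Its coordinates are continuous in $(k_0,c)$ and nondecreasing in $k_0$.*

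*(ii) Consider a sequence of equilibria, or of $n$-paths with $n\to\infty$ and bounded terminal prices. If the initial capital stocks converge to $k_0>0$, a subsequence converges to an element of $E(k_0)$.*

*(iii) $E(k_0)$ is nonempty, compact, and connected.*

*(iv) If $e\in E(k_0)$ and $k_0'\ge k_0$, some $e'\in E(k_0')$ satisfies $e'\ge e$ in every coordinate. The same holds with both inequalities reversed.*

## 3 Global characterization of equilibria

### 3.1 Trichotomy

PT prove the next two propositions for saving that increases with the interest rate. Without that assumption they require different proofs.

**Proposition 3.1 (Convergence).** *Suppose $\sum d_t<\infty$. Each equilibrium either converges to $(k,0)$ with $k\in\{0\}\cup\mathcal K^*$, or is asymptotically bubbly and converges to $(k_g,p_g)$ with $p_g>0$.*

Write $e\prec e'$ if $k_t>k_t'$ and $p_t<p_t'$ for all large $t$.

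**Proposition 3.2 (Eventual ordering).** *For arbitrary dividends, $\prec$ totally orders $E(k_0)$. If $e\prec e'$, then $e'$ is bubbly, and $e$ converges to $(k,0)$ with $k\in\mathcal K^*$ and $k\ge k_g$.*

**Theorem 1 (Trichotomy).** *Suppose Assumptions 1–3 hold, and let dividends be arbitrary. There is $\kappa\in[0,\infty]$ such that for each $k_0>0$ exactly one of the following is true.*

*(i) (No bubble) $k_0\le\kappa$, and the equilibrium is unique and bubbleless.*

*(ii) (Bubble necessity) $k_0>\kappa$, and the equilibrium is unique and bubbly.*

*(iii) (Indeterminacy) $k_0>\kappa$, and $E(k_0)$ is a compact connected set with more than one element, totally ordered by $\prec$. Every element that is not the least is bubbly. Every element that is not the greatest converges to $(k,0)$ with $k\in\mathcal K^*$ and $k\ge k_g$.*

*If $\sum d_t=\infty$, then $\kappa=\infty$.*

**Theorem 2 (Long-run behavior).** *Suppose Assumptions 1–3 hold and $\sum d_t<\infty$.*

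*(i) If $p_g>0$ and $k_0\le\kappa$, the equilibrium converges to $(k,0)$ with $k\in\{0\}\cup\mathcal K^*$ and $k<k_g$.*

*(ii) If $p_g>0$ and $k_0>\kappa$, exactly one equilibrium is asymptotically bubbly. It is the greatest equilibrium and converges to $(k_g,p_g)$.*

*(iii) If $p_g\le0$, every equilibrium converges to some $(k,0)$ with $k\in\{0\}\cup\mathcal K^*$, and $k\ge k_g$ when $k_0>\kappa$.*

*When $p_g>0$, fix $a\in(0,k_g)$ such that $m(x)>x$ on $[a,k_g]$. Let $\kappa_n$ be the supremum of those $k_0$ whose $n$-path with terminal price $p_g/2$ has $k_n\le a$, with $\sup\emptyset=0$. Then $\kappa_n\to\kappa$.*

If $0<\kappa_n<\infty$, it is the initial capital obtained by solving (2.3) backward from $(k_n,p_n)=(a,p_g/2)$.

**Remark 1.** These results contain Theorem 2 of PT. Under (a), $\pi$ is strictly decreasing in $x$, so $p_0$ determines the path. By (2.7) and induction, $p_0<p_0'$ implies $k_t>k_t'$ and $p_t<p_t'$ for all $t\ge1$. Thus $E(k_0)$ is identified with a compact interval of initial prices, and $\prec$ with its usual order. Under (c) and (d), $m(k)>k$ on $(0,k_g]$. Hence $p_g>0$, and the limit in Theorem 2(i) is $(0,0)$.

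The threshold result is new even under (a)–(d). PT obtain a threshold only when every steady-state interest rate is below $G_d$, and they leave the case $k_0=\kappa$ open.

### 3.2 Bubble possibility and necessity

It remains to separate cases (ii) and (iii) of Theorem 1, and to say when $\kappa$ is finite. Let $m^t$ be the $t$-th iterate of $m$, and define
$$\hat k=\inf\{k>k_g:m(k)\ge k\},\qquad V^*(k)=\sum_{t=1}^\infty\frac{D_t}{f'(m(k))\cdots f'(m^t(k))},$$
with $\inf\emptyset=\infty$. Thus $V^*(k)$ is the value of dividends along the Diamond path from $k$. It is nondecreasing in $k$. We exclude one degenerate case:
$$\text{either }m(k_g)\ne k_g\ \text{ or }\ m'(k_g)\ne1. \tag{N}$$

**Theorem 3 (Criterion for indeterminacy).** *Suppose Assumptions 1–4 and (N) hold, and let $k_0>\kappa$. There is a continuum of equilibria if and only if*
$$V^*(k)<\infty\quad\text{for some }k>\hat k. \tag{3.1}$$
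*Otherwise the equilibrium is unique and bubbly.*

**Remark 2.** Suppose $p_g>0$, so that $\hat k=k_g$. Let $k^*$ be the smallest steady state above $k_g$, and suppose $m'(k^*)<1$. Diamond paths from $(k_g,k^*)$ converge geometrically to $k^*$, so (3.1) becomes
$$\sum_tD_t/f'(k^*)^t<\infty.$$
No other steady state matters. With geometric dividends, the boundary case $R=G_d$, which Tirole omits, belongs to bubble necessity.

Under (N), exactly one row of the following table applies.

| Case | Diamond economy | Condition on dividends |
|---|---|---|
| I | $p_g>0$ | $\sum_td_t<\infty$ |
| II | $\hat k>k_g$ | $\hat k<\infty$ and $\sum_tD_t/f'(\hat k)^t<\infty$ |
| III | $p_g=0$ and $m'(k_g)>1$ | $\sum_tt\,d_t<\infty$ |

**Theorem 4 (Criterion for bubble possibility).** *Suppose Assumptions 1–4 and (N) hold. If $\kappa<\infty$, the condition in the applicable row holds. Conversely, if that condition holds, then $\kappa<\infty$ in the economy with dividends $\{\lambda D_t\}$ for all sufficiently small $\lambda>0$.*

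## 4 Analytical examples

### 4.1 Cobb–Douglas technology

Let $f(k)=Ak^\alpha$ and $U=u(c^y)+\beta u(c^o)$, where $u'(c)=c^{-\gamma}$, $\alpha\in(0,1)$, and $A,\beta,\gamma>0$. Then $s(w,R)=\zeta(R)w$, where
$$\zeta(R)=\frac1{1+\beta^{-1/\gamma}R^{1-1/\gamma}}.$$
The function $R\zeta(R)$ rises from $0$ to $\infty$ and has positive elasticity. The Diamond map $x=m(k)$ solves
$$(k/x)^\alpha R\zeta(R)=\frac{\alpha G}{1-\alpha},\qquad R=f'(x).$$
Hence there is a unique steady state $k^*$, and $m(k)-k$ has the sign of $k^*-k$. Differentiating shows that $m'(k^*)<1$. Let $R^*=f'(k^*)$. Since $\zeta<1$, the inequality $R^*<G$ forces $\alpha<1/2$.

**Proposition 4.1.** *Let $\gamma\le2$.*

*(i) If $R^*\ge G$ or $\sum d_t=\infty$, the equilibrium is unique and bubbleless for every $k_0$.*

*(ii) Let $R^*<G$ and $\sum d_t<\infty$. If $k_0\le\kappa$, then $k_t\to0$. If $k_0>\kappa$ and $\sum D_t/(R^*)^t<\infty$, there is a continuum of equilibria, and the least one is bubbleless. If $k_0>\kappa$ and this series diverges, the equilibrium is unique and asymptotically bubbly.*

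*(iii) In case (ii), $\kappa=0$ if $\alpha(1+\gamma)\le1$, and in particular if $\gamma\le1$. If $\alpha(1+\gamma)>1$ and $D_t=DG_d^t$ with $D,G_d>0$, then $\kappa>0$.*

Thus, for this technology and log utility, parts (b) and (c) of Tirole's proposition hold for all initial capital stocks and all dividend levels. For $\gamma=2$ they fail at small $k_0$ whenever $\alpha>1/3$.

### 4.2 Economies without a bubbly steady state

We build the technology from the Diamond map, as PT do in their online appendix. Let $G=1$ and $U=\log c^y+\log c^o$. Take a continuously differentiable $m:[0,\infty)\to[0,5/4]$ with $m(0)=0$, $m(1)=1$, and $m'>0$. For $r\in[0,1)$, set
$$R(k)=r+2\int_k^\infty\frac{m'(x)}x\,dx,\qquad f(k)=2m(k)+kR(k).$$
Then $f'=R$, $\omega=2m$, and $\pi(k,x)=m(k)-x$. Assumptions 1–4 hold, and $f'(1)\le r+1/2$.

**Example 1 (Two new regimes).** Let $r=0$. Choose $m$ with $\mathcal K^*=\{1,k^*\}$ and with $m(k)>k$ exactly on $(1,k^*)$. Then $k_g<1=\hat k$ and $p_g<0$. Let $D_t=DG_d^t$ with $G_d<f'(1)$ and $D>0$ small. By Theorem 4, $\kappa<\infty$. Let $k_0>\kappa$. Diamond paths from $k>1$ converge to $k^*$, so Theorem 3 gives two cases.

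- If $G_d>f'(k^*)$, the equilibrium is unique and bubbly, yet $p_t\to0$. Capital cannot converge to $k^*$, since the fundamental value would then be infinite. It converges to the unstable steady state $1$.
- If $G_d<f'(k^*)$, there is a continuum of equilibria, and none is asymptotically bubbly.

**Example 2 (Condition (N) is needed).** Let $m(k)=k-(k-1)^3$ near $k=1$, and let $m(k)<k$ for all $k>1$. Choose $r$ so that $f'(1)=1$, and let $D_t=0$. Then $k_g=1$, $\hat k=\infty$, and $f''(1)=-2$.

Suppose $x=k_t-1>0$ is small and $0\le p_t\le x^3$. Then $x'=k_{t+1}-1$ lies in $[x(1-2x^2),x]$, and
$$p_{t+1}=f'(1+x')p_t\le(1-x)x^3\le(x')^3.$$
So for $k_0$ slightly above $1$, every $p_0\in[0,(k_0-1)^3]$ starts an equilibrium. The conclusions of Theorems 3 and 4 fail, although Theorems 1 and 2 apply.

### 4.3 Cycles

**Proposition 4.2 (Sharpness).** *For every $\gamma>2$, some economy of §4.1 with $D_t=0$ and $R^*<G$ has an equilibrium of period two.*

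Such an economy satisfies (b)–(d). It also satisfies Assumption 3 with $\sqrt\rho$ replaced by $\rho^{1-1/\gamma}$. Hence the exponent $1/2$ cannot be raised in Proposition 3.1 or Theorem 2.

## Appendix A. Proof of §2 results

### A.1 Proof of Lemma 2.1

Let $\theta=0$ in (i) and $\theta=1-1/\gamma\le1/2$ in (ii).

In (ii), the condition $u'(w-s)=Rv'(Rs)$ has a unique solution. It is continuously differentiable and $s_w>0$. Let $\eta=-Rs\,v''(Rs)/v'(Rs)\le\gamma$ and $a=-su''(w-s)/u'(w-s)>0$. The interest elasticity of $s$ is $(1-\eta)/(a+\eta)\ge-\theta$. So in both cases $R^\theta s(w,R)$ is nondecreasing in $R$.

The elasticity of $xf'(x)^\theta$ is $1-\theta\omega/(\sigma f)$. It is positive because $\sigma\ge\theta$ and $\omega<f$. Hence $f'(x)^\theta\pi(k,x)$ is strictly decreasing in $x$, with negative derivative when $s$ is differentiable. It is negative for large $x$. It is positive for small $x$, because
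$$f'(x)\pi(k,x)=f'(x)^{1-\theta}\cdot f'(x)^\theta s-Gxf'(x)\to\infty\quad\text{as }x\to0.$$
This gives $m(k)$ and the claims about Assumption 4. Multiplying by the positive nonincreasing function $f'(x)^{1/2-\theta}$ gives Assumption 3. ∎

### A.2 Proof of Lemma 2.2

We have $h(k_t,y_{t+1})\le h(k_t',y'_{t+1})\le h(k_t',y_{t+1})$. Hence $k_t\le k_t'$, with equality only if the paths coincide at $t+1$. Also $p_t=y_{t+1}/\rho(k_{t+1})\le p_t'$.

If the states at date $t$ are equal, these inequalities hold in both directions at all earlier dates. If they are distinct and weakly ordered, iterating gives $k_0\ne k_0'$. ∎

### A.3 Proof of Lemma 2.3

(i) We use backward induction. Suppose the path from date $t+1$ with capital $x$ is unique, and its price $P(x,c)$ at $t+1$ is continuous and nondecreasing in $x$. For $t+1=n$ we have $P=c$. Then $k_{t+1}$ must solve
$$x=h(k_t,P(x,c)+d_{t+1}).$$
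The right side is positive, continuous, and nonincreasing in $x$. So there is exactly one solution, and it is continuous in $(k_t,c)$ and increasing in $k_t$. The price $p_t=(P(x,c)+d_{t+1})/\rho(x)$ is then continuous and nondecreasing in $k_t$.

(ii) Let the initial capital stocks lie in $[a_0,\bar k]$ with $a_0>0$. Let $\bar c\ge f(\bar k)$ bound the terminal prices, and set $a_{t+1}=h(a_t,\bar c+d_{t+1})>0$. All paths satisfy $(k_t,p_t)\in X_t=[a_t,\bar k]\times[0,\bar c]$. A diagonal argument and the continuity of (2.3) finish the proof.

(iii) Let $E_n\subset\prod_tX_t$ consist of the sequences whose first $n+1$ terms form an $n$-path from $k_0$. By (i), $E_n$ is a continuous image of $[0,\bar c]\times\prod_{t>n}X_t$, so it is nonempty, compact, and connected. These sets are nested. Hence their intersection $E(k_0)$ has the same three properties.

(iv) Take the $n$-path from $k_0'$ with terminal price $p_n$, and apply (i) and (ii). ∎

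## Appendix B. Proof of §3 results

### B.1 Proof of Proposition 3.1

We first show that $p_t$ converges. If $k_t>k_g$ for all large $t$, then $p_t$ is eventually nonincreasing. If $k_t\le k_g$ for all large $t$, then $p_t+\sum_{j\le t}d_j$ is bounded and eventually nondecreasing. In both cases $p_t$ converges.

Otherwise there are dates $i_1<j_1<i_2<j_2<\cdots$ such that $k_{i_1}\le k_g$, $k_t>k_g$ for $i_n<t\le j_n$, and $k_t\le k_g$ for $j_n<t\le i_{n+1}$. By (2.2),
$$0\le\psi(k_{i_n},k_{i_n+1})<p_g<\psi(k_{j_n},k_{j_n+1}).$$
By (2.4), $p_{i_n}y_{i_n+1}<p_g^2<p_{j_n}y_{j_n+1}$. In particular $p_g>0$, and all prices are positive because a zero price stays zero.

Prices fall between $i_n$ and $j_n$, so $p_{j_n}\le y_{i_n+1}$. Between $j_n$ and $i_{n+1}$ we have $p_t\le p_{t+1}+d_{t+1}$. With $\epsilon_n=\sum_{j_n<t\le i_{n+1}}d_t$, we obtain
$$p_{i_n}\le\frac{p_g^2}{y_{i_n+1}}\le\frac{p_g^2}{p_{j_n}}\le y_{j_n+1}\le p_{i_{n+1}}+\epsilon_n.$$
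Since $\sum\epsilon_n<\infty$ and prices are bounded, all five terms converge to a common limit $M>0$. Hence $\psi(k_{i_n},k_{i_n+1})\to p_g$. But
$$\psi(k_{i_n},k_{i_n+1})\le\psi(k_g,k_{i_n+1})\quad\text{and}\quad k_g<k_{i_n+1}\le m(k_g),$$
so Assumption 3 forces $k_{i_n+1}\to k_g$. Then $y_{i_n+1}/p_{i_n}\to1$, which gives $M=p_g$ and $p_{j_n}\to p_g$. For $i_n\le t\le i_{n+1}$, the price lies between $p_{j_n}-\epsilon_n$ and $\max\{p_{i_n},p_{i_{n+1}}+\epsilon_n\}$. Hence $p_t\to p_g$.

Suppose $p_t\to p>0$. Then $\rho(k_{t+1})=y_{t+1}/p_t\to1$, so $k_t\to k_g$ and $p=p_g$. Since $q_tp_t$ is nonincreasing, $v_t\le p_t\sum_{j>t}d_j/p_j\to0$. The equilibrium is asymptotically bubbly.

Suppose $p_t\to0$, so that $y_t\to0$. We argue as in PT. Assume $\liminf k_t<x<\limsup k_t$. By (2.5), $m(x)\le x$ is impossible. If $m(x)>x$, then $h(x,y_{t+1})>x$ for large $t$, so capital eventually stays above $x$. This is also impossible. Hence $k_t$ converges, and by (2.3) a positive limit lies in $\mathcal K^*$. ∎

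### B.2 Proof of Proposition 3.2

Let $e\ne e'$ be in $E(k_0)$. By Lemma 2.2, (2.7) holds from some date on, and we consider only such dates. If one price is ever zero, it stays zero and the two equilibria are ordered. So assume that all prices are positive.

Write the two states at date $t$ as $(K_t,\ell_t)$ and $(L_t,u_t)$, where $K_t>L_t$ and $\ell_t<u_t$. Let $\lambda_t=u_t/\ell_t>1$. Call $t$ a *switch* if the path at $(K_t,\ell_t)$ moves to $(L_{t+1},u_{t+1})$. We must show that there are finitely many switches.

**Step 1: the price ratio increases.** We claim that
$$\frac{u_{t+1}+d_{t+1}}{\ell_{t+1}+d_{t+1}}>\lambda_t. \tag{B.1}$$
If $t$ is not a switch, the left side equals $\lambda_t\rho(L_{t+1})/\rho(K_{t+1})>\lambda_t$. If $t$ is a switch, (2.2) and (2.4) give
$$u_t(\ell_{t+1}+d_{t+1})=\psi(L_t,K_{t+1})^2<\psi(K_t,L_{t+1})^2=\ell_t(u_{t+1}+d_{t+1}).$$
This proves (B.1). At a switch, (B.1) and no arbitrage also give
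$$\rho(L_{t+1})/\rho(K_{t+1})>\lambda_t^2. \tag{B.2}$$
Subtracting one from (B.1) yields
$$\lambda_t-1<\frac{u_{t+1}-\ell_{t+1}}{\ell_{t+1}+d_{t+1}}=\frac{\lambda_{t+1}-1}{1+d_{t+1}/\ell_{t+1}}. \tag{B.3}$$
In particular, $\lambda_t$ is increasing.

**Step 2: infinitely many switches imply $K_t\to0$ and $d_t/u_t\to0$.**

Suppose first that $\lambda_t$ is bounded. By (B.3), $\sum d_t/\ell_t<\infty$. So $d_t/u_t\to0$ and $\sum d_t<\infty$. By Proposition 3.1 both capital paths converge. Their limits agree because the paths cross infinitely often. By (B.2), this limit cannot be positive.

Suppose next that $\lambda_t\to\infty$. By (B.3), $\ell_{t+1}+d_{t+1}<u_{t+1}/(\lambda_t-1)$. Hence $\ell_t+d_t\to0$, $d_t/u_t\to0$, and $u_t+d_t\le Y$ for some constant $Y$. Along the switches, (B.2) and $K_{t+1}\le\bar k$ give $L_{t+1}\to0$. At a switch $L_{t+1}\ge h(K_t,Y)$, so $K_t\to0$ along the switches.

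Fix $x>0$. Then $K_t\le x$ at all late switches. If $m(x)\le x$, (2.5) gives $K_t\le x$ for all large $t$. If $m(x)>x$, suppose that $K_t>x$ at some late date. This date is not a switch, so
$$K_{t+1}=h(K_t,\ell_{t+1}+d_{t+1})>x.$$
By induction there are no further switches, a contradiction. So again $K_t\le x$ for all large $t$. Thus $K_t\to0$.

**Step 3: conclusion.** No arbitrage along the path with price $u_t$ gives $u_{t+1}+d_{t+1}\ge\rho(K_{t+1})u_t$. If there were infinitely many switches, Step 2 would give $u_{t+1}/u_t\to\infty$. This is impossible because prices are bounded. Hence $\prec$ is a total order.

Now let $e\prec e'$. For large $t$, interest rates are higher in $e'$, so $v_t'\le v_t$ and $b_t'>b_t\ge0$. Thus $e'$ is bubbly and $\sum d_t<\infty$. Both equilibria converge, and $\lim k_t\ge\lim k_t'\ge k_g$. If $p_t$ had a positive limit, both prices would converge to $p_g$, contradicting Step 1. Hence $p_t\to0$ and $\lim k_t\in\mathcal K^*$. ∎

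### B.3 Proof of Theorem 1

Let $\mathcal B$ be the set of $k_0$ that admit a bubbly equilibrium, and let $\kappa=\inf\mathcal B$. If $\sum d_t=\infty$, then $\mathcal B$ is empty. By Lemma 2.3(iv) and (2.6), $\mathcal B$ contains $(\kappa,\infty)$.

Suppose $0<\kappa<\infty$, and take any $e\in E(\kappa)$. Let $k_0^j\uparrow\kappa$ with $k_0^j<\kappa$. By Lemma 2.3(iv), there are $e^j\in E(k_0^j)$ with $e^j\le e$. They are bubbleless and satisfy $q_t^j\le q_t$. Therefore
$$p_0^j=\sum_{t\ge1}q_t^jd_t\le\sum_{t\ge1}q_td_t=v_0.$$
A subsequence of $e^j$ converges to some $e^\infty\in E(\kappa)$ with $e^\infty\le e$. Lemma 2.2 forces $e^\infty=e$. Hence $p_0\le v_0$, and $e$ is bubbleless.

Thus $\mathcal B=(\kappa,\infty)$. The remaining claims follow from Proposition 3.2 and Lemma 2.3(iii). ∎

### B.4 Proof of Theorem 2

Call a sequence $x_t\ge k_g$ a *barrier* if, for some $\eta>0$,
$$h(x_t,\eta Q_t)\ge x_{t+1}\quad\text{for all }t\ge0,\qquad\text{where } Q_t=\rho(x_1)\cdots\rho(x_t)\le1.$$

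**Lemma B.1.** *The following sequences are barriers. Parts (ii) and (iii) use Assumption 4.*

*(i) $x_t=a$, if $a\ge k_g$ and $m(a)>a$.*

*(ii) $x_t=a+\delta\rho(a)^t$ for small $\delta>0$, if $a>k_g$, $m(a)=a$, and $m'(a)\ge1$. Here $Q_t/\rho(a)^t$ has a positive limit.*

*(iii) $x_t$ defined by $\rho(x_t)=1-1/(t+N)$ for large $N$, if $m(k_g)=k_g$ and $m'(k_g)>1$. Here $Q_t=N/(t+N)$.*

*Proof.* Part (i) follows from the continuity of $h$.

For (ii), fix $r\in(\rho(a),1)$. There is $C$ such that $h(a+x,y)\ge a+rx-Cy$ for small $x,y\ge0$. Since $Q_t\le\rho(a)^t$, any small $\eta$ with $C\eta\le(r-\rho(a))\delta$ works. The claim about $Q_t$ follows from $\sum(x_t-a)<\infty$.

For (iii), the same estimate holds at $a=k_g$ with some $r>1$. Since $(x_t-k_g)/Q_t$ is bounded away from zero, $h(x_t,\eta Q_t)\ge x_t\ge x_{t+1}$ for small $\eta$. ∎

**Lemma B.2.** *Given a barrier and $Y>0$, there is a positive $\eta_0<\min\{1,\eta\}$ with the following property. If (2.3) holds at date $t$, with $y_{t+1}\le Y$, $k_t\ge x_j$, and $p_t\le\eta_0Q_j$, then*
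$$k_{t+1}\ge x_{j+1}\quad\text{and}\quad y_{t+1}\le\rho(x_{j+1})p_t.$$
*Consequently, if $\{d_t\}$ is bounded and $k>x_0$, no limit of $n$-paths from $k_0$ with terminal price $1$ converges to $(k,0)$.*

*Proof.* We have $k_{t+1}\ge h(k_g,Y)$. So $y_{t+1}\le\rho(h(k_g,Y))p_t$, which is at most $\eta Q_j$ if $\eta_0$ is small. Hence $k_{t+1}\ge h(x_j,\eta Q_j)\ge x_{j+1}$, and the bound on $y_{t+1}$ follows.

For the last claim, let $Y$ bound $y_t$ on all these $n$-paths. If the limit converged to $(k,0)$, one of them would have $k_T>x_0$ and $p_T<\eta_0$ at some date $T<n$. Induction gives $k_{T+j}\ge x_j$ and $p_{T+j}\le\eta_0Q_j$. Then $p_n<1$, a contradiction. ∎

*Proof of Theorem 2.* Part (iii) follows from Proposition 3.1 and Theorem 1.

Let $p_g>0$. Then $k_g\notin\mathcal K^*$, and the constant sequence $k_g$ is a barrier. Let $e$ be a limit of $n$-paths with terminal price $1$. Proposition 3.1 and Lemma B.2 leave two possibilities.

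- The equilibrium $e$ converges to $(k,0)$ with $k<k_g$. Then it is bubbleless, and Proposition 3.2 shows that it is the only equilibrium. So $k_0\le\kappa$.
- The equilibrium $e$ is asymptotically bubbly, so $k_0>\kappa$. By Proposition 3.2, every asymptotically bubbly equilibrium is the greatest one, so there is only one.

This proves (i) and (ii).

If $k_0\le\kappa$, the equilibrium has $k_n<a$ and $p_n<p_g/2$ for large $n$. By (2.7), raising the terminal price to $p_g/2$ lowers $k_n$. Hence $\kappa_n\ge k_0$.

If $k_0>\kappa$, the greatest equilibrium has $k_n>a$ and $p_n>p_g/2$ for large $n$. Lowering the terminal price to $p_g/2$ raises $k_n$, and raising $k_0$ cannot lower it. Hence $\kappa_n\le k_0$. Therefore $\kappa_n\to\kappa$. ∎

### B.5 Proof of Theorem 3

We need three lemmas. The first adapts Theorem 1 of PT.

**Lemma B.3.** *Let $e$ be a limit of $n$-paths with terminal price $0$. Suppose that these paths have $k_T\le a$ for large $n$, and that*
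$$\sum_{j\ge1}\frac{d_{T+j}}{\rho(m(a))\cdots\rho(m^j(a))}<\infty.$$
*Then $e$ is bubbleless.*

*Proof.* On each $n$-path, $p_T$ is the present value of $d_{T+1},\dots,d_n$. Since $k_{T+j}\le m^j(a)$, the displayed series dominates this sum term by term. Dominated convergence gives $p_T=v_T$ in the limit. ∎

**Lemma B.4.** *Under Assumption 4 and (N), suppose that $\hat k>k_g$ and a bubbly equilibrium exists. Then $\hat k\in\mathcal K^*$, $m'(\hat k)\ge1$, and every bubbly equilibrium has $k_t\ge\hat k$ for all $t$.*

*Proof.* We have $m(x)<x$ on $(k_g,\hat k)$, so $p_g\le0$. A bubbly equilibrium therefore converges to $(k,0)$ with $k\in\mathcal K^*$ and $k\ge k_g$.

Suppose $k=k_g$. Then $m'(k_g)<1$ by (N). Since $k_{t+1}\le m(k_t)$, the positive part of $k_t-k_g$ decays geometrically. Hence $b_t=b_0\prod_{j=1}^t\rho(k_j)$ is bounded away from zero, contradicting $p_t\to0$.

So $\hat k\le k<\infty$. By its definition, $\hat k$ is then a steady state with $m'(\hat k)\ge1$. If $k_t<\hat k$ at some date, apply (2.5) with $x\in(\max\{k_t,k_g\},\hat k)$ to contradict $k\ge\hat k$. ∎

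The third lemma is a shadowing argument of the kind standard in dynamical systems.

**Lemma B.5.** *Under Assumption 4, let an equilibrium converge to $(k,0)$ with $k>k_g$. Then there are $r<1$ and a sequence $z_t$, defined for large $t$, such that $z_{t+1}=m(z_t)$, $|z_t-k_t|=O(r^t)$, and $V^*(z_t)<\infty$.*

*Proof.* Since $y_{t+1}\le\rho(k_{t+1})y_t$ and $\rho(k)<1$, we have $y_t=O(r^t)$ for some $r\in(0,1)$. Hence $|k_{t+1}-m(k_t)|=O(r^t)$ and $m(k)=k$.

If $m'(k)<1$, then $m$ is a contraction near $k$, so $k_t\to k$ geometrically. Take $z_t=k$, increasing $r$ if necessary.

If $m'(k)\ge1$, fix $\mu\in(1,1/r)$. Let $\phi:\mathbb R\to\mathbb R$ be a $\mu$-Lipschitz function that equals $m^{-1}$ near $k$. For large $t$ and $n\ge t$,
$$|\phi^{n+1-t}(k_{n+1})-\phi^{n-t}(k_n)|\le\mu^{n-t}|\phi(k_{n+1})-k_n|\le C\mu^{n-t}r^n.$$
So $z_t=\lim_n\phi^{n-t}(k_n)$ exists, with $|z_t-k_t|\le Cr^t/(1-\mu r)$ and $z_t=\phi(z_{t+1})$. Since $z_t\to k$, we have $z_{t+1}=m(z_t)$ for large $t$.

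In both cases, fix a large $T$. The product $\prod_{j>T}\rho(z_j)/\rho(k_j)$ converges to a positive number. Because $v_T<\infty$, it follows that
$$\sum_{t>T}\frac{d_t}{\rho(z_{T+1})\cdots\rho(z_t)}<\infty.$$
The $t$-th term of $V^*(z_T)$ equals the $t$-th term of this series divided by $\rho(z_{t+1})\cdots\rho(z_{t+T})$. This factor tends to $\rho(k)^T>0$. Hence $V^*(z_T)<\infty$. ∎

*Sufficiency of (3.1).* Let $V^*(a)<\infty$ with $a>\hat k$. Suppose that $k_0>\kappa$ and that the equilibrium $e$ is unique. Then $e$ is bubbly, $\sum d_t<\infty$, and $k_t$ converges to some $k$. By Lemma 2.3(ii), $e$ is the limit of the $n$-paths with terminal price $1$, and also of those with terminal price $0$.

Suppose $k>\hat k$. Then $p_t\to0$, and some $x\in(k_g,k)$ has $m(x)\ge x$. Either $m$ lies strictly above the diagonal somewhere in $(k_g,k)$, or $x$ is a steady state with $m'(x)=1$. In both cases Lemma B.1 gives a barrier with $x_0<k$. This contradicts Lemma B.2.

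Therefore $k\le\hat k<a$, and $k_T<a$ for some $T$. Some $x\in(k_g,a)$ has $m(x)\ge x$, so $\rho(m^j(a))\le1$ for all $j$. The series in Lemma B.3 is then at most $V^*(a)$. So $e$ is bubbleless, a contradiction.

*Necessity of (3.1).* Let $e\prec e'$, with capital limits $k\ge k'\ge k_g$. By Proposition 3.2, $k\in\mathcal K^*$ and $p_t\to0$. If $k>\hat k$, Lemma B.5 gives (3.1).

Suppose $k\le\hat k$. Then $k=k'=\hat k$. This is immediate if $\hat k=k_g$, and it follows from Lemma B.4 otherwise. In particular $\hat k\in\mathcal K^*$, which excludes Case I. For large $t$ we have $y_{t+1}\le y'_{t+1}$, so
$$k_{t+1}-k'_{t+1}\ge h(k_t,y_{t+1})-h(k_t',y_{t+1})=(m'(\hat k)+o(1))(k_t-k_t').$$
In Case III this contradicts $0<k_t-k_t'\to0$.

In Case II, Lemma B.4 gives $m'(\hat k)\ge1$ and $k_t-\hat k\ge k_t-k_t'$. Hence $(k_t-\hat k)/r^t\to\infty$ for every $r\in(0,1)$. The sequence in Lemma B.5 therefore has $z_t>\hat k$ for large $t$, and (3.1) holds. ∎

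### B.6 Proof of Theorem 4

*Necessity.* Take a bubbly equilibrium. Case I follows from (2.6). In Case II, Lemma B.4 gives $\hat k<\infty$ and $\sum_{t\ge1}d_t/\rho(\hat k)^t\le v_0<\infty$.

In Case III we have $p_t\to0$. If $k_t\le k_g$ at some date, (2.5) would make $b_t$ nondecreasing from then on, which is impossible. So $k_g<k_{t+1}\le m(k_t)$ for all $t$. The functions $m$ and $\pi$ are Lipschitz on compact sets, $m(k_g)=k_g$, and $\pi(k_g,k_g)=0$. Hence $p_t\le C(k_t-k_g)$.

Since $f''<0$, it follows that $\rho(k_t)\le1-cp_t$ for some $c>0$. Then $p_t\le(1-cp_t)p_{t-1}$, that is, $1/p_t\ge1/p_{t-1}+c$. So $p_t\le1/(ct)$, and (2.6) gives $\sum td_t<\infty$.

*Sufficiency.* Take the barrier of Lemma B.1(i) with $a=k_g$ in Case I, that of (ii) with $a=\hat k$ in Case II, and that of (iii) in Case III. In each case the hypothesis says that
$$S=1+\sum_{t\ge1}d_t/Q_t<\infty.$$
Let $Y$ bound $y_t$ on all paths from $x_0$ that have terminal price at most $1$ and dividends at most $d_t$. Take $\eta_0$ from Lemma B.2, and let $0<\lambda\le\eta_0/S$. Define
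$$\hat p_t=\lambda Q_t\Big(1+\sum_{j>t}d_j/Q_j\Big),\qquad \hat y_{t+1}=\hat p_{t+1}+\lambda d_{t+1}=\rho(x_{t+1})\hat p_t.$$
Then $\lambda Q_t\le\hat p_t\le\eta_0Q_t$ and $h(x_t,\hat y_{t+1})\ge x_{t+1}$.

In the economy with dividends $\lambda d_t$, consider the $n$-path from $k_0=x_0$ with terminal price $\hat p_n$. We claim that $p_t\ge\hat p_t$ for all $t\le n$. Suppose instead that $p_t<\hat p_t$.

- If $k_t\ge x_t$, Lemma B.2 gives $k_{t+1}\ge x_{t+1}$ and $p_{t+1}<\hat p_{t+1}$. Iterating forward yields $p_n<\hat p_n$, a contradiction.
- If $k_t<x_t$, then $t\ge1$ and $h(k_{t-1},y_t)<x_t\le h(x_{t-1},\hat y_t)\le h(x_{t-1},y_t)$. So $k_{t-1}<x_{t-1}$ and $p_{t-1}=y_t/\rho(k_t)<\hat p_{t-1}$. Iterating backward yields $k_0<x_0$, a contradiction.

A limit of these paths is an equilibrium with $p_t\ge\lambda Q_t$. Then $\sum_{t\ge1}\lambda d_t/p_t\le S$, so it is bubbly by (2.6). ∎

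## Appendix C. Proof of §4 results

### C.1 Proof of Proposition 4.1

Lemma 2.1(ii) applies with risk aversion bound $\max\{1,\gamma\}$. Condition (N) holds because $m'(k^*)<1$.

(i) If $R^*\ge G$, then $\hat k=\infty$. Apply Theorems 1 and 4.

(ii) Here $p_g>0$. Diamond paths converge geometrically to $k^*$, so for every $k$, $V^*(k)<\infty$ if and only if $\sum D_t/(R^*)^t<\infty$. Apply Theorems 2 and 3. When the series converges, Lemma B.3 with $T=0$ and $a=k_0$ gives a bubbleless equilibrium. It is the least one by Proposition 3.2.

(iii) With $R=f'(k_{t+1})$, we have
$$y_{t+1}=\omega(k_t)R\zeta(R)/G-k_{t+1}R.$$
As $R\to\infty$, $R\zeta(R)$ is of order $R^\varepsilon$, where $\varepsilon=\min\{1,1/\gamma\}$.

Suppose $\alpha(1+\gamma)\le1$. Together with $\alpha<1/2$, this gives $\alpha\le(1-\alpha)\varepsilon$. If $k_t\to0$, then $k_{t+1}\le k_t$ infinitely often. At those dates,
$$y_{t+1}\ge c\,k_{t+1}^{\alpha-(1-\alpha)\varepsilon}-o(1)$$
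for some $c>0$. This contradicts $y_t\to0$. Hence $\kappa=0$.

Suppose $\alpha(1+\gamma)>1$. We use the method of Theorem 4 of PT. Since $R\zeta(R)\le(\beta R)^{1/\gamma}$,
$$d_{t+1}\le y_{t+1}\le Ck_t^\alpha k_{t+1}^{-(1-\alpha)/\gamma}.$$
With geometric dividends, this gives $\log k_{t+1}\le\mu\log k_t+C'(t+1)$, where $\mu=\alpha\gamma/(1-\alpha)>1$ and $C'>0$ does not depend on $k_0$. Therefore
$$\mu^{-t}\log k_t\le\log k_0+C'\sum_{j\ge1}j\mu^{-j}.$$
The right side is negative for small $k_0$, and then $k_t\to0$ in every equilibrium. Hence $\kappa>0$. ∎

### C.2 Proof of Proposition 4.2

Let $G=1$, $A=1/\alpha$, $\theta=1-1/\gamma>1/2$, and $B=\beta^{-1/\gamma}$. Put $z=2^{1/(1-\alpha)}$, so that $f'(z)=1/2$ and $f'(1/z)=2$. Capital alternates between $z$ and $1/z$ in an equilibrium if
$$\pi(1/z,z)=2\pi(z,1/z)>0.$$

As $\alpha\to0$, uniformly for $B$ in compact subsets of $(0,\infty)$,
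$$\alpha\pi(z,1/z)\to\zeta(2),\qquad \alpha\pi(1/z,z)\to\zeta(1/2),\qquad \alpha p_g\to\zeta(1).$$
The difference $2\zeta(2)-\zeta(1/2)$ has the sign of $1-B/B_0$, where $B_0=1/(2^\theta-2^{1-\theta})>0$.

Fix a small $\alpha$. Then $\pi(z,1/z)>0$ and $p_g>0$ for all $B\in[B_0/2,2B_0]$. The function $2\pi(z,1/z)-\pi(1/z,z)$ has opposite signs at the two endpoints of this interval, so it vanishes at some $B$. This gives the cycle, and $p_g>0$ is equivalent to $R^*<G$. ∎
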